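\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[french,english]{babel}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A short proof of exponential propagation for the fractional\\
Fisher-KPP equation in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabr\'e, Coulon and Roquejoffre located, up to constant factors, the level sets
of solutions to the periodic Fisher-KPP equation with fractional diffusion. We
give an elementary proof of their theorem for every order $\alpha\in(0,1)$. Both
bounds follow from one estimate on the linear flow over a unit of time. No
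singular integral is computed and the principal eigenfunction is never
differentiated.
\end{abstract}

\selectlanguage{french}
\begin{abstract}
\textbf{Une preuve courte de la propagation exponentielle pour l'équation de
Fisher-KPP fractionnaire en milieu périodique.} Nous redémontrons, pour tout
$\alpha\in(0,1)$, le théorème de Cabré, Coulon et Roquejoffre sur la position des
ensembles de niveau. Une seule estimation du flot linéaire, sur une unité de
temps, fournit les deux bornes.
\end{abstract}

\section*{Version française abrégée}
Soit $u$ une solution de \eqref{eq} dont la donnée initiale est bornée, positive,
non nulle et en $\mathrm{O}(\abs{x}^{-d-2\alpha})$ à l'infini. Notons
$(\lambda_1,\phi)$ le couple propre principal périodique de
$(-\Delta)^\alpha-\mu$. Le théorème~\ref{thm} affirme que chaque ensemble de
niveau $\lambda\in(0,\min\mu)$ reste, en temps grand, à une distance de l'origine
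comparable à $e^{\abs{\lambda_1}t/(d+2\alpha)}$.

Le point de départ est le lemme~\ref{lem}. En temps $t\leq1$, le flot linéaire
multiplie la fonction $\phi\,\min(1,(R/\abs{x})^{d+2\alpha})$ par
$e^{\abs{\lambda_1}t}$, avec une erreur relative en $\mathrm{O}(R^{-\alpha})$. On
majore $u$ en itérant cette estimation avec des rayons qui croissent
géométriquement. On minore $u$ en l'itérant à rayon fixé, ce qui permet de
comparer $u$ à une solution périodique en espace.

\selectlanguage{english}
\section{Introduction: Motivation and main result}
This note concerns the large time position of the level sets for
\begin{equation}\label{eq}
u_t+(-\Delta)^\alpha u=\mu(x)u-u^2,\qquad x\in\R^d,\ t>0,
\end{equation}
where $\alpha\in(0,1)$ and $\mu$ is continuous, positive and periodic in each
variable. Write $\lambda_1$ for the periodic principal eigenvalue of
$(-\Delta)^\alpha-\mu$. When $\lambda_1<0$, there is a positive periodic steady
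state $u_+$, and it invades the state $0$ \cite{BRR}.

With the standard Laplacian and compactly supported data, the invasion takes
place at a finite speed \cite{AW}, which in a periodic medium may depend on the
direction \cite{FG}. Slowly decaying data produce acceleration \cite{HR,Hen}.

With $\alpha<1$ and $\mu\equiv1$, Cabr\'e and Roquejoffre \cite{CR} showed that
the front is at distance $e^{t/(d+2\alpha)+\mathrm{o}(t)}$. Cabr\'e, Coulon and
Roquejoffre \cite{CCR} then obtained the sharp result below. Their note states it
for all $\alpha$ and gives the proof for $\alpha<\frac12$; the method is developed
further in \cite{Cou}. More general operators are treated in \cite{Lec,ST}, with
an error $e^{\mathrm{o}(t)}$ on the position. Sharp bounds on a homogeneous
lattice were recently obtained in \cite{Hu}, with a profile of the type used in
\cite{CCR}.

\begin{theorem}\label{thm}
Let $\alpha\in(0,1)$ and $\lambda_1<0$. Let $u$ solve \eqref{eq} with a bounded
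measurable datum $u_0\geq0$, not almost everywhere zero, such that
$u_0(x)=\mathrm{O}(\abs{x}^{-(d+2\alpha)})$ at infinity. To each
$\lambda\in(0,\min\mu)$ there correspond $c_\lambda,t_\lambda>0$ such that, for
$t\geq t_\lambda$,
\[
u(x,t)>\lambda\ \text{ if }\ \abs{x}<c_\lambda e^{\frac{\abs{\lambda_1}}{d+2\alpha}t},
\qquad
u(x,t)<\lambda\ \text{ if }\ \abs{x}>c_\lambda^{-1}e^{\frac{\abs{\lambda_1}}{d+2\alpha}t}.
\]
In particular, the level set $\{u(\cdot,t)=\lambda\}$ lies in the closed annulus
between these two radii.
\end{theorem}

The proof in \cite{CCR} inserts the product of the eigenfunction and a moving
algebraic profile into the equation. This requires estimates on two singular
integrals, one of which involves the increments of the eigenfunction and changes
form at $\alpha=\frac12$. Differential equations are then solved for the profiles.
The resulting subsolution reaches only a small level, and a lemma from \cite{CR}
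is needed to pass to the others.

Here we apply the linear semigroup to a fixed profile, instead of applying the
generator to a moving one. The kernel is then integrable, so only the upper and
lower bounds of the eigenfunction matter, and all $\alpha$ are treated alike. One
estimate, Lemma~\ref{lem}, gives both halves of the theorem at every level. Besides
the existence of the eigenfunction and of solutions, we use only the classical
bounds on the fractional heat kernel.

Several ingredients come from earlier work. The weighting of an algebraic profile
by the eigenfunction, with an error that is a negative power of the radius, is
from \cite{CCR}. Alternating a linear flow with a truncation is the device used in
\cite{CR} for a non-sharp lower bound; we use it for the sharp upper bound.
Identity \eqref{doob} is a form of Doob's ground state transform. The comparison
with a periodic solution issued from a small datum follows Henderson \cite{Hen},
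who treated $\alpha=1$ and noted that his approach adapts to fractional diffusion
for data with slower than critical decay. Our contribution is the finite time
estimate and the short route from it to the theorem.

\section{The proof of Theorem \ref{thm}}
Set $N=d+2\alpha$ and $\Lambda=\abs{\lambda_1}$. Let $\phi$ be the continuous,
positive, periodic solution of $(-\Delta)^\alpha\phi-\mu\phi=-\Lambda\phi$ with
$\max\phi=1$. We write $u(t)$ for $u(\cdot,t)$. The letter $C$ denotes constants
depending only on $d$, $\alpha$ and $\mu$.

The heat kernel of $(-\Delta)^\alpha$ is a probability density
$p_t(z)=t^{-d/(2\alpha)}p_1(t^{-1/(2\alpha)}z)$, and by \cite{BG}
\begin{equation}\label{p1}
C^{-1}(1+\abs{z})^{-N}\leq p_1(z)\leq C(1+\abs{z})^{-N}.
\end{equation}
By scaling,
\begin{equation}\label{pt}
p_t(z)\leq C\abs{z}^{-N}\quad\text{and}\quad
\int_{\R^d}\abs{z}^\alpha p_t(z)\,dz\leq C\qquad\text{for }0<t\leq1.
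\end{equation}

Solutions are mild solutions, bounded on bounded time intervals. Subsolutions and
supersolutions solve the equation with an additional bounded source, nonpositive
and nonnegative respectively. We recall the maximum principle for
$w_t+(-\Delta)^\alpha w=c(x,t)w+h$ with $c$ and $h$ bounded. The solution is
nondecreasing in $w(0)$ and in $h$, and also in $c$ when $w(0)\geq0$ and $h=0$.
(Multiply $w$ by $e^{kt}$ to make $c\geq0$, and iterate Duhamel's formula.)

Let $S_t$ be the semigroup of the linear equation $w_t+(-\Delta)^\alpha w=\mu w$.
It preserves order, and
\begin{equation}\label{S}
S_t\phi=e^{\Lambda t}\phi,\qquad \abs{S_tf}\leq e^{t\max\mu}\,p_t*\abs{f}.
\end{equation}
If $v\geq0$ is a subsolution and $w\geq0$ a supersolution of \eqref{eq}, then
$v-w$ is a subsolution of the linear equation with $c=\mu-v-w\leq\mu$. Therefore
\begin{equation}\label{comp}
v(t)-w(t)\leq S_t\big[(v(0)-w(0))^+\big].
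\end{equation}
This contains the usual comparison principle and, for $w=0$, the bound
$v(t)\leq S_tv(0)$.

\medskip\noindent\textit{Step 1. The linear flow over a unit of time.}
For $R\geq1$, let
\[
g_R(x)=\min\big(1,(R/\abs{x})^N\big)=R^N\max(R,\abs{x})^{-N}.
\]

\begin{lemma}\label{lem}
There is $K>0$ such that, for all $R\geq1$ and $0\leq t\leq1$,
\[
(1-KR^{-\alpha})\,e^{\Lambda t}\phi g_R\leq S_t(\phi g_R)
\leq(1+KR^{-\alpha})\,e^{\Lambda t}\phi g_R .
\]
\end{lemma}

\noindent\textit{Proof.} Fix $x$ and $t\in(0,1]$, and put $\rho=\max(R,\abs{x})$.
Since $g_R(x)$ is now a constant, the first part of \eqref{S} gives
\begin{equation}\label{doob}
S_t(\phi g_R)(x)-e^{\Lambda t}\phi(x)g_R(x)=S_t\big[\phi\,(g_R-g_R(x))\big](x).
\end{equation}
By the second part, this is at most $C\int p_t(z)D(z)\,dz$ in absolute value,
where $D(z)=\abs{g_R(x-z)-g_R(x)}$.

If $\abs{z}\leq\rho/2$, then $\max(R,\abs{x-z})$ is within $\abs{z}$ of $\rho$. The
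mean value theorem for $r\mapsto(R/r)^N$ yields
$D(z)\leq Cg_R(x)\abs{z}/\rho\leq Cg_R(x)(\abs{z}/R)^\alpha$.

If $\abs{z}>\rho/2$, then
$D(z)\leq g_R(x)+g_R(x-z)\leq g_R(x)(2\abs{z}/R)^\alpha+g_R(x-z)$, and
$p_t(z)\leq C\rho^{-N}=CR^{-N}g_R(x)$ by \eqref{pt}.

In both cases,
\[
p_t(z)D(z)\leq Cg_R(x)\Big(R^{-\alpha}\abs{z}^\alpha p_t(z)+R^{-N}g_R(x-z)\Big).
\]
By \eqref{pt} and $\int g_R=R^d\int g_1$, the integral in $z$ is at most
$Cg_R(x)(R^{-\alpha}+R^{-2\alpha})$. The lemma follows, since $R\geq1$ and
$e^{\Lambda t}\phi\geq\min\phi>0$. \hfill$\square$

\medskip\noindent\textit{Step 2. The upper bound.}
Take $M\geq\Lambda/\min\phi$ so large that $u_0\leq M\phi g_1$. Then $M\phi$ is a
supersolution of \eqref{eq}, so $u\leq M\phi$ at all times. Define
\[
R_0=1,\qquad R_{n+1}^N=e^{\Lambda}(1+KR_n^{-\alpha})\,R_n^N .
\]
Suppose that $u(n)\leq M\phi g_{R_n}$, as is the case for $n=0$. For
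$n\leq t\leq n+1$ we have $u(t)\leq S_{t-n}u(n)$, and Lemma~\ref{lem} gives
\[
u(t)\leq M\phi\,\min\big(1,\ e^{\Lambda}(1+KR_n^{-\alpha})\,g_{R_n}\big)
=M\phi g_{R_{n+1}}.
\]
By induction, this holds for every $n$. As $R_j\geq e^{\Lambda j/N}$, the product
$\prod_{j\geq0}(1+KR_j^{-\alpha})$ converges, so $R_n^N\leq Ce^{\Lambda n}$. Hence,
for some $C_1>0$,
\begin{equation}\label{upper}
u(x,t)\leq C_1e^{\Lambda t}\abs{x}^{-N}\qquad\text{for all }x\neq0,\ t\geq0 .
\end{equation}

\medskip\noindent\textit{Step 3. The lower bound.}
Since $\mu-u\geq-M$, we have $u(1)\geq e^{-M}p_1*u_0$. By \eqref{p1} and the
inequality $1+\abs{x-y}\leq(1+\abs{x})(1+\abs{y})$, there is $\kappa>0$ such that
$u(1)\geq\kappa g_1$. Given $s>0$, set
\[
R=e^{\Lambda s/N},\qquad \delta=\kappa R^{-N}=\kappa e^{-\Lambda s},
\]
and take $s$ large enough that $KR^{-\alpha}\leq1$. Note that
$u(1)\geq\delta\phi g_R$, because $g_1\geq R^{-N}g_R$. Let $U$ be the solution of
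\eqref{eq} with the periodic datum $\delta\phi$.

We first compare $u$ with $U$. For $t>0$, apply Lemma~\ref{lem} $n=\lceil t\rceil$
times with time step $t/n$:
\[
S_t(\phi g_R)\geq(1-KR^{-\alpha})^n e^{\Lambda t}\phi g_R
\geq\big(1-K(t+1)R^{-\alpha}\big)e^{\Lambda t}\phi g_R .
\]
As $g_R=1$ in the ball of radius $R$, \eqref{comp} gives
\begin{equation}\label{close}
U(x,t)-u(x,t+1)\leq\delta\,S_t(\phi-\phi g_R)(x)
\leq\delta e^{\Lambda t}K(t+1)R^{-\alpha}\qquad\text{for }\abs{x}\leq R .
\end{equation}

Next we bound $U$ from below. The function
$\theta(t)=(\Lambda^{-1}+\delta^{-1}e^{-\Lambda t})^{-1}$ satisfies
$\theta'=\Lambda\theta-\theta^2$ and $\theta(0)\leq\delta$. Since $\phi\leq1$,
$\theta\phi$ is a subsolution of \eqref{eq}, and so
\[
U(s)\geq\eps:=(\Lambda^{-1}+\kappa^{-1})^{-1}\min\phi ,
\]
a constant that does not depend on $s$. The solution of
$\zeta'=(\min\mu)\zeta-\zeta^2$, $\zeta(0)=\eps$, is also a subsolution of
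\eqref{eq}, and it tends to $\min\mu$. Fix $\tau>0$, independent of $s$, with
$\zeta(\tau)>\lambda$. Then $U(s+\tau)\geq\zeta(\tau)$, and \eqref{close} at
$t=s+\tau$ gives
\[
u(x,s+\tau+1)\geq\zeta(\tau)-\kappa Ke^{\Lambda\tau}(s+\tau+1)\,e^{-\alpha\Lambda s/N}
\qquad\text{for }\abs{x}\leq e^{\Lambda s/N}.
\]
The right-hand side exceeds $\lambda$ for all large $s$. Together with
\eqref{upper}, this proves Theorem~\ref{thm} with
$c_\lambda=\min\big(e^{-\Lambda(\tau+1)/N},(\lambda/C_1)^{1/N}\big)$.
\hfill$\square$

\section{Concluding remarks}
The authors of \cite{CCR} expected the result to hold for all
$\lambda\in(0,\min u_+)$. This follows from a change in the last subsolution of
Step~3. Let $m=\min u_+$ and let $\xi$ solve $\xi'=m\xi(1-\xi)$, with
$0<\xi(0)<\min(1,\eps/\max u_+)$. The function $v=\xi u_+$ satisfies
\[
v_t+(-\Delta)^\alpha v-\mu v+v^2=\xi(1-\xi)(m-u_+)u_+\leq0 ,
\]
so $U(s+\tau)\geq\xi(\tau)u_+\geq\xi(\tau)m$. Since $\xi(\tau)\to1$, we may fix
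$\tau$ with $\xi(\tau)m>\lambda$ and conclude as before.

Periodicity enters the proof of Theorem~\ref{thm} only through $\phi$. The same
argument therefore applies to any bounded $\mu$ with $\inf\mu>0$ for which
$S_t\phi=e^{\Lambda t}\phi$ holds with some $\Lambda>0$ and some $\phi$ lying
between two positive constants.

\end{document}
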